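\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Classification of multivalued harmonic functions on $\R^n$\\ with a quadratic asymptote}
\author{Claude}
\date{Autonomous unpublished manuscript}

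\begin{document}
\maketitle

\begin{abstract}
Li, Mashayekhi and Zhang characterised the ellipsoidal $\Z_2$-harmonic functions of Donaldson and Yan among those with a smooth compact branching set and a non-degenerate quadratic asymptote. We classify the $\Z_2$-harmonic functions on $\R^n$ that are asymptotic, at a power rate, to a quadratic form of rank at least three, with no hypothesis on the branching set. Apart from polynomials, they are the ellipsoidal examples, a paraboloidal family, and their products with Euclidean spaces. A new example shows that the bound on the rank is sharp. For compact branching sets a growth bound suffices, and the result extends to $1$-forms that are not assumed exact.
\end{abstract}

\section{Background and Introduction}

Harmonic functions and $1$-forms defined up to sign describe several kinds of degeneration in geometry. They arise as
\begin{enumerate}
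\item rescaled limits of divergent sequences in gauge theory \cite{Taubes,HW};
\item infinitesimal branched deformations of special Lagrangians \cite{He};
\item linear models in the adiabatic description of $G_2$-manifolds \cite{DonAd}.
\end{enumerate}
The branching set is one of the unknowns, and it can be singular \cite{TW}. We therefore use a definition that asks nothing of it.

\begin{Def}\label{def}
A \emph{$\Z_2$-harmonic $1$-form} on an open subset of $\R^n$ is a locally H\"older map $Y$ into $\R^n/\{\pm1\}$ whose local branches on $\{Y\neq0\}$ are gradients of harmonic functions. Its \emph{branching set} $\Sigma\subset\{Y=0\}$ consists of the points near which $Y$ is not of the form $\pm\nabla p$ with $p$ harmonic.

A \emph{$\Z_2$-harmonic function} is a locally H\"older map $(u,Y)$ into $(\R\times\R^n)/\{\pm1\}$ whose local branches satisfy $Y=\nabla u$ and $\Delta u=0$ outside $Z=\{(u,Y)=0\}$. We usually denote it by $u$. Its branching set is that of $Y$, and is contained in $Z$.
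\end{Def}

These functions are the symmetric two-valued $C^{1,\alpha}$ harmonic functions of \cite{SW}. By Donaldson's local expansion \cite{DonDef}, they include the $\Z_2$-harmonic functions with smooth $\Sigma$ and $u=O(\operatorname{dist}(\cdot,\Sigma)^{3/2})$.

Donaldson \cite{DonTw} for $m=3$, and Yan \cite{Yan} for all $m\geq3$, found examples $v^E_h$ on $\R^m$ branched along the ellipsoids
\[
\Big\{y_m=0,\ \sum_{k<m}y_k^2/h_k^2=1\Big\},\qquad h\in(0,\infty)^{m-1}.
\]
The following uniqueness theorem was proved by Floer theory.

\begin{thm}[Li--Mashayekhi--Zhang \cite{LMZ}]\label{thm:LMZ}
Let $n\geq3$, and let $u$ be a $\Z_2$-harmonic function on $\R^n$ branched along a non-empty smooth compact submanifold of codimension two. Suppose $u=\pm V+O(|x|^\mu)$ at infinity, with $\mu<2$ and $V$ a non-degenerate quadratic form. Then $u$ is a multiple of some $v^E_h$, after a rigid motion.
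\end{thm}

The case of degenerate $V$ is raised at the end of \cite{LMZ}. It contains further solutions: for $m\geq3$ there are explicit functions $v^P_h$ on $\R^m_y\times\R_t$, with an asymptote of rank $m$, branched along the paraboloids
\[
\Big\{y_m=0,\ \sum_{k<m}y_k^2/h_k^2=2t\Big\}
\]
(see Example \ref{eg:models}). They are higher-dimensional versions of the function on $\R^3$ branched along a parabola due to Zhou \cite{Zhou}, who anticipated such analogues.

Our main result removes the smoothness and compactness of $\Sigma$ from Theorem \ref{thm:LMZ}, and allows $V$ to be degenerate.

\begin{thm}\label{mainthm}
Let $u$ be a $\Z_2$-harmonic function on $\R^n$. Suppose that
\begin{equation}\label{eqn:asym}
\big||u|-|V|\big|\leq C(1+|x|)^\mu
\end{equation}
for some $\mu<2$ and some quadratic form $V$ of rank $m\geq3$. Then, after a rigid motion and multiplication by a positive constant, one of the following holds:
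\begin{itemize}
\item $u=\pm p$ for a harmonic polynomial $p$ of degree two;
\item $u=\pm v_h^E(x_1,\dots,x_m)$ for some $h$;
\item $m<n$ and $u=\pm v_h^P(x_1,\dots,x_{m+1})$ for some $h$.
\end{itemize}
\end{thm}

When $\Sigma$ is compact we can also dispense with the asymptote and with exactness.

\begin{thm}\label{thm:compact}
Let $n\geq3$, and let $Y$ be a $\Z_2$-harmonic $1$-form on $\R^n$ with $|Y|\leq C(1+|x|)$. If its branching set is compact and non-empty, then $Y$ is a multiple of some $\pm\nabla v_h^E$, after a rigid motion.
\end{thm}

A non-zero harmonic quadratic form has rank at least two, so only rank two is missing from Theorem \ref{mainthm}. The rank two analogues of $v^E_h$ and $v^P_h$ on $\R^3$ are branched along two parallel lines \cite[Section 3]{LMZ} and along a parabola \cite{Zhou}. Both sets are planar, so the next result shows that the classification does not extend to this rank.

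\begin{thm}\label{thm:ranktwo}
There is a $\Z_2$-harmonic function on $\R^3$ which satisfies \eqref{eqn:asym} with $V=x_1^2-x_2^2$ and $\mu=3/2$, and whose branching set is not contained in any plane.
\end{thm}

\begin{rmk}
The closest results in neighbouring problems are the following.
\begin{itemize}
\item (\emph{Special Lagrangians}) The proof of Theorem \ref{thm:LMZ} adapts the uniqueness theorem for Lawlor necks in \cite{IJS}. X.~Li and Z.~Wang \cite{LW} have recently extended that theorem to stationary integral cycles, without Floer theory. Their asymptotic planes are transverse, which in our setting corresponds to non-degenerate $V$.
\item (\emph{Obstacle problems}) Ellipsoids, paraboloids and cylinders also appear in the classification of global solutions to the obstacle problem \cite{ESW,EFW}. For the thin obstacle problem, Eberle and Yu \cite{EY} classified the compact contact sets of solutions with quadratic growth. Those problems have a comparison principle. No such principle is available beforehand for two $\Z_2$-harmonic functions with different branching sets.
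\end{itemize}
\end{rmk}

\subsection{Proof Strategy}

Write $V=\frac12x\cdot Mx$. Let $v$ be a model with this asymptote, and let $W$ be the Legendre transform of the two-valued function $V\pm v$. It is single-valued, and
\[
\Phi=W(Mx+Y)+W(Mx-Y)-2V
\]
is subharmonic for every $\Z_2$-harmonic $1$-form $Y$ for which it is defined. We show that $\Phi\equiv0$ for a suitable model. There are two cases.
\begin{itemize}
\item \textbf{Compact branching set.} A flux inequality determines the signature of $M$. We then match the first decaying terms of $Y$ and $\nabla v$, which makes $\Phi$ decay too fast to be non-zero. This is a linear counterpart of the method of Li and Wang. The ideas of writing the neck as a single gradient graph, applying a trace inequality to its Hessian, and matching the leading coefficients are from \cite{LW}.

\item \textbf{Non-compact branching set.} Now the branching set runs to infinity, and $u$ has no expansion in spherical harmonics. We improve the rate to $\mu=1$, reduce to $n=m+1$, and identify the distant cross-sections of $u$ by the compact case. Newtonian potentials and cross-sections play a similar role in \cite{ESW,EFW}. For the paraboloidal model, $\Phi$ turns out to be a \emph{sum of squares}, so it suffices to show that it tends to zero away from the axis. This follows directly when $m\geq4$. When $m=3$ we gain the missing decay from a second subharmonic function, which replaces $|u-v|$.
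\end{itemize}

\textbf{Organisation.} Section \ref{sec:prelim} introduces the models and the function $\Phi$. Theorem \ref{thm:compact} is proved in Section \ref{sec:compact}, Theorem \ref{mainthm} in Sections \ref{sec:prep} and \ref{sec:max}, and Theorem \ref{thm:ranktwo} in Section \ref{sec:two}, which closes with two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq3$ and $\jx=(1+|x|^2)^{1/2}$. We write $A\lesssim B$ for $A\leq CB$ with $C$ independent of the point, and $A\asymp B$ if also $B\lesssim A$.

\subsection{Analysis Foundations}

\begin{thm}[Simon--Wickramasekera \cite{SW}]\label{thm:SW}
A $\Z_2$-harmonic function on $B_1$ satisfies
\[
\sup_{B_{1/2}}|Y|+[Y]_{C^{0,1/2}(B_{1/2})}\leq C(n)\sup_{B_1}|u|.
\]
\end{thm}

Hence a locally uniformly bounded sequence of $\Z_2$-harmonic functions has a subsequence along which the pairs $(u_j,Y_j)$ converge locally uniformly. The limit is again a $\Z_2$-harmonic function.

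\begin{lem}\label{lem:basic}
Let $Y$ be a $\Z_2$-harmonic $1$-form, or $(u,Y)$ a $\Z_2$-harmonic function, on $\R^n$. Put $H=DY$ on $\{Y\neq0\}$.
\begin{enumerate}
\item[\textnormal{(1)}] The functions $|Y\cdot e|$, for $e\in\R^n$, and $|u-\frac12x\cdot Y|$ are subharmonic. If $Y\cdot e\equiv0$, then $Y$ and $u$ are invariant under translation along $e$.
\item[\textnormal{(2)}] $|H|^2$ is integrable on $B_R\cap\{Y\neq0\}$ for every $R$.
\item[\textnormal{(3)}] Suppose two such forms, or two such pairs, agree on a non-empty open set, and the set where the second is non-zero is connected and dense. Then they agree everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
A continuous non-negative function is subharmonic as soon as it is subharmonic where it is positive. This gives the first part of (1). If $Y\cdot e\equiv0$, then $\partial_eY=\nabla(Y\cdot e)=0$ on each branch. On a line parallel to $e$, the continuous map $Y$, or $(u,Y)$, is thus locally constant where it is non-zero, and so is constant.

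The function $(|Y|^2-\varepsilon)_+$ is subharmonic for the same reason, and its Laplacian is $2|H|^2$ on $\{|Y|^2>\varepsilon\}$. Integrating against a cut-off and letting $\varepsilon\to0$ gives (2).

For (3), work in the set where the second map is non-zero. The points near which the two maps agree form an open subset. It is also closed, because near a limit point both maps have analytic branches.
\end{proof}

We also use a standard consequence of the maximum principle:
\begin{equation}\label{eqn:liouville}
\text{a superharmonic function $F\geq0$ on $\R^n$ satisfies either $F\equiv0$ or $F\gtrsim\jx^{2-n}$.}
\end{equation}
In particular, a subharmonic function equal to a constant plus $o(|x|^{2-n})$ is constant.

\subsection{Models and Data Matching}

Fix $m\geq3$ and $h\in(0,\infty)^{m-1}$. For $s\in\R$ and $k<m$ put
\[
\rho_k=\sqrt{h_k^2+s^2},\qquad \rho_m=s,\qquad J=\rho_1\cdots\rho_{m-1},
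\]
\[
f=\int_0^s\frac{d\tau}{J},\qquad \varphi=\int_0^s\frac{\tau^2\,d\tau}{J},\qquad
\beta_k=\int_0^s\frac{d\tau}{\rho_k^2J},\qquad \beta_m=-\frac1{sJ}-\sum_{k<m}\beta_k .
\]
The functions in the second line are odd, and $\beta_k'=1/(\rho_k^2J)$ for all $k\leq m$. Set
\[
\kappa=f(+\infty),\qquad M_k=\beta_k(+\infty),\qquad V_h(y)=\tfrac12\sum_{k\leq m}M_ky_k^2 .
\]
Then $M_1,\dots,M_{m-1}>0$ and $\sum_{k\leq m}M_k=0$.

\begin{eg}\label{eg:models}
In the \emph{ellipsoidal case} (E), let $x=y\in\R^m$ and
\[
Q(x,s)=\sum_{k\leq m}\frac{y_k^2}{\rho_k^2}-1,\qquad \cV(x,s)=\frac12\sum_{k\leq m}\beta_ky_k^2-\frac f2 .
\]
In the \emph{paraboloidal case} (P), let $x=(y,t)\in\R^{m+1}$ and
\[
Q(x,s)=\sum_{k\leq m}\frac{y_k^2}{\rho_k^2}-2t-s^2,\qquad \cV(x,s)=\frac12\sum_{k\leq m}\beta_ky_k^2-tf-\frac\varphi2 .
\]
In case (P), diagonal $m\times m$ matrices such as $M=\diag(M_k)$ are extended by zero in the $t$-direction.

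Let $\cD\subset\{y_m=0\}$ be the set where $\sum_{k<m}y_k^2/h_k^2$ is at most $1$, respectively at most $2t$. For $x\notin\cD$ the function $Q(x,\cdot)$ has exactly one positive root $\sigma(x)$, and we set $\sigma=0$ on $\cD$. The model $v=v^E_h$ or $v^P_h$ is
\[
v(x)=\cV(x,\sigma(x)),\qquad x\notin\cD .
\]
With $\zeta=\frac12\nabla_xQ$, in both cases we have
\begin{equation}\label{eqn:sder}
\partial_s\cV=\frac{Q}{2J},\qquad \partial_sQ=-2s|\zeta|^2,\qquad \nabla\sigma=\frac{\zeta}{\sigma|\zeta|^2}.
\end{equation}
Hence, at $s=\sigma$,
\begin{equation}\label{eqn:hess}
\nabla v=\nabla_x\cV,\qquad D^2v=\diag(\beta_k)+\frac{\zeta\otimes\zeta}{sJ|\zeta|^2},
\end{equation}
and $v$ is harmonic by the definition of $\beta_m$.

To extend across $\cD$, substitute $y_k=\rho_k\omega_k$, with $|\omega|=1$ in case (E) and $2t=|\omega|^2-s^2$ in case (P). Since $s\beta_m$ is smooth, $x$, $\cV$ and $\nabla_x\cV$ become smooth functions of $(s,\omega)$. The involution $(s,\omega_m)\mapsto(-s,-\omega_m)$ fixes $x$ and reverses the sign of $(\cV,\nabla_x\cV)$. The map $(s,\omega)\mapsto x$ is proper, and is bijective on the quotient. Its inverse is continuous and semi-algebraic, hence locally H\"older. So $\pm v$ is a $\Z_2$-harmonic function. Its gradient vanishes exactly where $s=\omega_m=0$, which is the boundary of $\cD$ in $\{y_m=0\}$. The monodromy around this set is $-1$, because $s$ changes sign across $\cD$.
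\end{eg}

Up to a constant factor, $v_h^E$ is the function of Donaldson and Yan; compare \cite[Section 2.1]{LMZ}. In case (E) we have $\sigma=|x|+O(|x|^{-1})$, so
\begin{equation}\label{eqn:asymE}
v=V_h-\frac\kappa2+o(1),\qquad \nabla v=Mx-\frac{x}{m|x|^m}+O(|x|^{-m-1}).
\end{equation}
In case (P), the equation $Q=0$ gives $\sigma^2+|\omega|^2\lesssim\jx$, and $\rho_k^2(M_k-\beta_k)$ is bounded for $s>0$. Writing
\[
\Gamma_\theta=\{|y|\geq\theta|x|\},\qquad 0<\theta<1,
\]
we obtain
\begin{equation}\label{eqn:asymP}
|v-V_h|\lesssim\jx;\qquad \sigma^2\asymp|x|\ \text{ and }\ \nabla v-Mx\to(0,-\kappa)\ \text{ at infinity in each }\Gamma_\theta .
\end{equation}

\begin{rmk}\label{rmk:primitive}
If a $\Z_2$-harmonic function has $Y=\pm\nabla v$ for a model $v$, then $u=\pm v$. Indeed, match the branches by their gradients. Then $u-v$ is locally constant and changes sign around $\Sigma$.
\end{rmk}

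The next statement is due to Yan \cite{Yan} and Zhou \cite{Zhou}, and the convexity used in its proof is Zhou's observation.

\begin{prop}\label{prop:match}
The map $h\mapsto(M_1,\dots,M_{m-1})$ is a bijection of $(0,\infty)^{m-1}$, and $(\delta,h)\mapsto\delta(M_1,\dots,M_{m-1},\kappa)$ is a bijection of $(0,\infty)^m$.
\end{prop}

\begin{proof}
As a function of $\tau_k=h_k^2$, the number $\kappa$ is strictly convex, blows up at the boundary of the orthant, and has $\partial\kappa/\partial\tau_k=-M_k/2$. So for any $b_k>0$ the function $\kappa+\frac12\sum b_k\tau_k$ has exactly one critical point. This is the first claim. The second follows from $M_k(\lambda h)=\lambda^{-m}M_k(h)$ and $\kappa(\lambda h)=\lambda^{2-m}\kappa(h)$.
\end{proof}

For $j,k<m$ we have $M_j=M_k$ only if $h_j=h_k$, so every orthogonal map preserving $V_h$ preserves $v_h^E$. A rigidly moved multiple of an ellipsoidal model is therefore determined by its asymptotic polynomial.

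\subsection{Legendre Transforms}

Let $\cC$ be the set of symmetric $n\times n$ matrices $N$ such that $\tr(KNK)\geq0$ for all trace-free symmetric $K$. It is a closed convex cone containing the positive semi-definite matrices. Its relevance comes from the identity
\begin{equation}\label{eqn:chain}
\Delta\big(W(\nabla p)\big)=\tr\big(D^2p\;D^2W\;D^2p\big)\qquad\text{for harmonic }p .
\end{equation}
The next lemma plays the part of the trace inequality in \cite{LW}. The case $T=\diag(1,\dots,1,1-n)$ is the inequality behind the subharmonicity of $|\nabla p|^{(n-2)/(n-1)}$ found by Stein and Weiss \cite{StW}.

\begin{lem}\label{lem:trace}
Let $T$ be symmetric, trace-free, and positive definite on a hyperplane. Then $T$ is invertible and $T^{-1}\in\cC$. A trace-free symmetric $K$ with $\tr(KT^{-1}K)=0$ is a multiple of $T$.
\end{lem}

\begin{proof}
The eigenvalues of $T$ are $\lambda_1,\dots,\lambda_{n-1}>0$ and $\lambda_n=-\sum_{k<n}\lambda_k$. In an eigenbasis,
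\[
\tr(KT^{-1}K)=\Big(\sum_{k<n}\frac{K_{kk}^2}{\lambda_k}-\frac{(\sum_{k<n}K_{kk})^2}{\sum_{k<n}\lambda_k}\Big)+\sum_{j<k}\Big(\frac1{\lambda_j}+\frac1{\lambda_k}\Big)K_{jk}^2 .
\]
The first bracket is non-negative by Cauchy--Schwarz, and vanishes only if $(K_{kk})$ is proportional to $(\lambda_k)$. All coefficients in the last sum are positive, since $n\geq3$.
\end{proof}

For $k\leq m$ define
\[
q_k=M_k+\beta_k,\qquad \alpha_k=\rho_kq_k,\qquad r_k=\rho_k/\alpha_k=1/q_k .
\]
If $k<m$ or $s<0$, then $q_k=\int_{-\infty}^s\rho_k^{-2}J^{-1}d\tau>0$. Thus $|\alpha_k|\asymp|s|^{1-m}$ as $s\to-\infty$, while $|\alpha_k|\asymp s$ as $s\to+\infty$. The function $\alpha_m=-1/J-s\sum_{k<m}q_k$ is smooth, with $\alpha_m'=-\sum_{k<m}q_k<0$, so $\alpha_m<0$. For $k<m$ we have $\rho_k\alpha_k'=sq_k+1/J$. This is clearly positive for $s\geq0$, and it exceeds $-\alpha_m>0$ for $s<0$. So each $\alpha_k^2$ increases from $0$ to $\infty$ with positive derivative, and each $r_k$ is smooth on $\R$, with
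\[
r_k'=-\frac1{J\alpha_k^2},\qquad |r_k|\lesssim(1+|s|)^m .
\]

In case (E), for $a\in\R^m\setminus\{0\}$, define $s=s(a)$ and $W$ by
\[
\sum_ka_k^2/\alpha_k(s)^2=1,\qquad W(a)=\tfrac12\sum_kr_k(s)a_k^2+\tfrac12f(s).
\]
As $a\to0$ we have $s\to-\infty$ and $0\leq r_ka_k^2\leq\rho_k\alpha_k\to0$. So $W$ extends continuously by $W(0)=-\kappa/2$, and $0$ is a strict local minimum.

In case (P), for $a=(a_1,\dots,a_m,a_t)\in\R^m\times(-\kappa,\kappa)$, define them by
\[
f(s)=-a_t,\qquad W(a)=\tfrac12\sum_kr_k(s)a_k^2+\tfrac12\varphi(s).
\]

\begin{lem}\label{lem:legendre}
On $\{\pm s(a)>0\}$, the map $\nabla W$ is the inverse of $\nabla(V_h\pm v)$, and $D^2W=T^{-1}$ with $T$ as in Lemma \ref{lem:trace}. Consequently $D^2W\in\cC$ wherever $W$ is smooth.
\end{lem}

\begin{proof}
Let $x=\nabla W(a)$. The formula for $r_k'$ gives $y_k=r_ka_k$, and in case (P) also $2t=\sum a_k^2/\alpha_k^2-s^2$. For $s\neq0$, these relations and the definition of $s(a)$ are together equivalent to
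\[
Q(x,s)=0,\qquad a=Mx+\nabla_x\cV(x,s).
\]
As $\cV$ is odd in $s$, the first claim follows. By \eqref{eqn:hess}, $D^2W$ is then the inverse of the trace-free matrix
\[
T=\diag(q_k)+\frac{\zeta\otimes\zeta}{sJ|\zeta|^2}.
\]
For $s>0$ this is positive definite on $\{y_m=0\}$, and for $s<0$ on $\zeta^\perp$. In case (P), both statements use that the $t$-component of $\zeta$ is $-1$. The points with $s=0$ are covered by continuity.
\end{proof}

\begin{prop}\label{prop:Phi}
Let $Y$ be a $\Z_2$-harmonic $1$-form, on $\R^m$ in case \textnormal{(E)}, or on $\R^{m+1}$ with $|Y_t|<\kappa$ in case \textnormal{(P)}. Then
\[
\Phi=W(Mx+Y)+W(Mx-Y)-2V_h
\]
is subharmonic.

Suppose moreover that $\Phi\equiv0$. Consider a harmonic branch of $Y$ on a connected open set, such that $W$ is smooth at $Mx\pm Y$ and $s(Mx+Y)>0$. Then $\nabla W(Mx+Y)=\lambda x+\xi_0$ on that set, for constants $\lambda$ and $\xi_0$.
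\end{prop}

\begin{proof}
We first reduce to smooth $W$. In case (E), replace $W$ on a small fixed ball about $0$ by $\psi(W)$. Here $\psi$ is smooth, convex, non-decreasing, constant near $W(0)$, and equal to the identity above $W(0)+\delta$. For small $\delta$ the new function is smooth on $\R^m$, its Hessian $\psi'D^2W+\psi''\nabla W\otimes\nabla W$ lies in $\cC$, and it tends uniformly to $W$ as $\delta\to0$.

Now fix a cut-off $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $\Phi_\varepsilon$ by using $Y_\varepsilon=\chi_0(|Y|/\varepsilon)Y$ in place of $Y$. This function is smooth. Where $|Y|<\varepsilon$ or $|Y|>2\varepsilon$, the field $Y_\varepsilon$ is locally a harmonic gradient, so $\Delta\Phi_\varepsilon\geq0$ by \eqref{eqn:chain}. Elsewhere $|DY_\varepsilon|\lesssim|H|$ and $|\Delta Y_\varepsilon|\lesssim|H|^2/\varepsilon$. The coefficient of $\Delta Y_\varepsilon$ in $\Delta\Phi_\varepsilon$ is
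\[
\nabla W(Mx+Y_\varepsilon)-\nabla W(Mx-Y_\varepsilon)=O(\varepsilon)
\]
on compact sets. So locally $\Delta\Phi_\varepsilon\geq-C(1+|H|^2)\mathbf 1_{\{\varepsilon\leq|Y|\leq2\varepsilon\}}$. The right side tends to zero in $L^1$ by Lemma \ref{lem:basic}(2), and $\Phi_\varepsilon\to\Phi$ locally uniformly. Thus $\Phi$ is subharmonic.

If $\Phi\equiv0$, then both of the non-negative terms $\Delta\big(W(Mx\pm Y)\big)$ vanish. By Lemmas \ref{lem:trace} and \ref{lem:legendre}, the map $\xi=\nabla W(Mx+Y)$ has $D\xi=D^2W\,(M+H)=\lambda(x)I$. For $i\neq j$ we get $\partial_j\lambda=\partial_i\partial_j\xi_i=0$, so $\lambda$ is constant.
\end{proof}

\section{Uniqueness when $\Sigma$ is compact}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The complement of a large ball is simply connected, so $Y$ has a branch there which is the gradient of a harmonic function of at most quadratic growth. Expanding in spherical harmonics gives
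\begin{equation}\label{eqn:expY}
Y=Mx+b-c\,\frac{x}{|x|^n}+O(|x|^{-n}),
\end{equation}
with $M$ symmetric and trace-free. The expansion may be differentiated.

\emph{Step 1: $M$ is invertible.} Suppose $Me=0$ with $e\neq0$. The subharmonic function $|Y\cdot e|$ equals $|b\cdot e|+O(|x|^{1-n})$, so it is constant by \eqref{eqn:liouville}. It vanishes on $\Sigma$, hence everywhere. By Lemma \ref{lem:basic}(1), $\Sigma$ contains a line, which is a contradiction. After a rigid motion we may therefore assume that $b=0$ and $M=\diag(M_1,\dots,M_n)$.

\emph{Step 2: the signature of $M$.} We use a null Lagrangian, as in bounds of Hashin--Shtrikman type; a related identity for spinors appears in \cite{LPZ}. Put $G=Y_1/M_1+iY_2/M_2$ and $P=\partial_1G+i\partial_2G$. The vector field
\[
X=\operatorname{Re}\big(\overline G\,(P,-iP,\partial_3G,\dots,\partial_nG)\big)
\]
is single-valued on $\{Y\neq0\}$, and $\operatorname{div}X=|P|^2+\sum_{l\geq3}|\partial_lG|^2$. With $p_k=c/M_k$ and $r=|x|$, the expansion \eqref{eqn:expY} gives
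\[
X\cdot\frac xr=\frac{(n-1)(p_1x_1^2+p_2x_2^2)+p_2x_1^2+p_1x_2^2}{r^{n+1}}+O(r^{-n}).
\]
Apply the divergence theorem to $\chi_0(|Y|/\varepsilon)X$ on a large ball. Since $|X|\lesssim|Y||H|$, the error from the cut-off is at most $C\int_{\{\varepsilon\leq|Y|\leq2\varepsilon\}}|H|^2$, which tends to zero. Letting the radius tend to infinity, we get
\begin{equation}\label{eqn:flux}
\int_{\{Y\neq0\}}\Big(|P|^2+\sum_{l\geq3}|\partial_lG|^2\Big)=|S^{n-1}|\,c\,\Big(\frac1{M_1}+\frac1{M_2}\Big).
\end{equation}
The same identity holds for every pair of distinct indices.

If $c=0$, these identities show that $\partial_lY_j=0$ on $\{Y\neq0\}$ whenever $l\neq j$. Then $|Y_j|$ is independent of $x_l$, and letting $x_l\to\infty$ gives $|Y_j|=|M_jx_j|$. So $Y$ vanishes only at $0$. It has a branch on the simply connected set $\R^n\setminus\{0\}$, and this branch extends harmonically over $0$. This contradicts $\Sigma\neq\emptyset$.

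Thus $c\neq0$. Changing the branch and multiplying $Y$ by a positive constant, we arrange that $c=1/n$. By \eqref{eqn:flux}, no two of the $M_k$ are negative. As their sum is zero, exactly one is negative, say $M_n$.

\emph{Step 3: comparison.} By Proposition \ref{prop:match} there is a model $v=v^E_h$ with the same matrix $M$. By \eqref{eqn:asymE} and \eqref{eqn:expY}, $Y-\nabla v=O(r^{-n})$. We have $W(Mx\pm\nabla v)=\frac12\sum q_k(\pm\sigma)x_k^2\pm\frac12f(\sigma)$, and these two values add up to $2V_h$. Hence
\[
\Phi=\sum_\pm\big(W(Mx\pm Y)-W(Mx\pm\nabla v)\big).
\]
On the segment joining $Mx+Y$ to $Mx+\nabla v$ we have $|a|\asymp r$. On the segment joining $Mx-Y$ to $Mx-\nabla v$ we have $|a|\asymp r^{1-n}$. In both cases $|s(a)|\asymp r$, so $|\partial_kW|=|\rho_ka_k/\alpha_k|\lesssim r$. It follows that $\Phi=O(r^{1-n})$, and $\Phi\equiv0$ by Proposition \ref{prop:Phi} and \eqref{eqn:liouville}.

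Outside a ball we now have $\nabla W(Mx+Y)=\lambda x+\xi_0$. On the other hand, $\nabla W(Mx+\nabla v)=x$, and $D^2W\to(2M)^{-1}$ at infinity. Thus $\lambda=1$ and $\xi_0=0$, and $Y=\nabla v$ outside a ball by Lemma \ref{lem:legendre}. Lemma \ref{lem:basic}(3) completes the proof.
\end{proof}

\begin{cor}\label{cor:compact}
Let $u$ be a $\Z_2$-harmonic function on $\R^n$ with $|u|\lesssim\jx^2$ and compact branching set. Then either $u=\pm p$ for a harmonic polynomial $p$, or $u$ is a multiple of some $\pm v_h^E$ after a rigid motion.
\end{cor}

\begin{proof}
We may assume $u\not\equiv0$. Theorem \ref{thm:SW} gives $|Y|\lesssim\jx$. If $\Sigma\neq\emptyset$, apply Theorem \ref{thm:compact} and Remark \ref{rmk:primitive}. Otherwise $Y=\pm\nabla p$ for a harmonic polynomial $p$ of degree at most two. Choose its constant term so that $u=\pm p$ on a ball outside $Z$. The set $\{p=0,\nabla p=0\}$ is empty or an affine subspace of codimension at least two, so Lemma \ref{lem:basic}(3) applies.
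\end{proof}

\section{Analytical Preparations}\label{sec:prep}

Let $u$ satisfy \eqref{eqn:asym}, where we may take $1\leq\mu<2$. Write $V=\frac12x\cdot Mx$ and $x=(y,t)\in\R^m\times\R^{n-m}$, with $\ker M=\{y=0\}$. Theorem \ref{thm:SW} gives $|Y|\lesssim\jx$. Any limit of $R^{-2}u(Rx)$ as $R\to\infty$ has modulus $|V|$, so $V$ is harmonic. The first lemma also holds for $m=2$.

\begin{lem}\label{lem:branch}
If $L_0$ is large, then on $\cU=\{|y|>L_0\jx^{\mu/2}\}$ the function $u$ has a unique harmonic branch with $|Y-Mx|<\frac12|Mx|$. For this branch, $w=u-V$ satisfies $|w|+|y||\nabla w|\lesssim\jx^\mu$.
\end{lem}

\begin{proof}
Let $x\in\cU$. Rescale so that $|y|=1$, keeping $V$ fixed. On $B_{1/2}(x)$ we then have $\big||u|-|V|\big|\leq A$, where $A=C\jx^\mu|y|^{-2}\leq CL_0^{-2}$ in the original variables. A $\Z_2$-harmonic function with modulus $|V|$ equals $\pm(V,\nabla V)$, and $|\nabla V|$ is bounded below on our ball. By compactness, if $A$ is small then $u$ has a branch on $B_{1/4}(x)$ which is as close to $V$ in $C^1$ as we wish.

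We claim that $|u-V|\leq3A$ on $B_{1/8}(x)$. This is clear where $uV\geq0$. Suppose $V(x')<0<u(x')$; the other case is symmetric. Then $|V(x')|$ is small, so the gradient flow of $V$ from $x'$ reaches $\{V=0\}$ inside $B_{1/4}(x)$. The function $u$ increases along the flow, so $u(x')\leq A$, and hence $|V(x')|\leq2A$. This proves the claim. The gradient bound follows from interior estimates.
\end{proof}

If $m=n$, it follows that $Z$ is compact, and Corollary \ref{cor:compact} proves Theorem \ref{mainthm}. From now on, $3\leq m<n$.

\subsection{Two Linear Lemmas}

\begin{lem}\label{lem:potential}
Let $0<\nu<1$, and let $F\in C^\infty(\R^n)$ satisfy $|\nabla F|\lesssim\jx^\nu$ and $|\Delta F|\lesssim\jx^p$. Assume that $\Delta F$ is supported in $\{|y|\leq C\jx^\nu\}$, and that
\[
\gamma:=p+1-m(1-\nu)\in(1-n,1)\setminus\{0\}.
\]
Then there are $b\in\R^n$ and $C_1$ such that
\[
|\nabla F-b|\lesssim|x|^\gamma\big(|x|/|y|\big)^{m-1}\qquad\text{for }|y|\geq C_1\jx^\nu .
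\]
If $\Delta F=o(|x|^p)$, then $\nabla F-b=o(|x|^\gamma)$ on each $\Gamma_\theta$.
\end{lem}

\begin{proof}
Put $g=\Delta F$. Then $\int_{B_R}|g|\lesssim R^{p+\nu m+n-m}=R^{\gamma+n-1}$ for $R\geq1$. Let $k$ be the gradient of the fundamental solution, which is homogeneous of degree $1-n$. For $\gamma<0$ set $I(x)=\int k(x-\xi)g(\xi)\,d\xi$. For $\gamma>0$ use the kernel $k(x-\xi)-k(-\xi)\mathbf 1_{\{|\xi|>1\}}$ instead.

Let $R=|x|$. Summing over dyadic shells, we see that the regions $|\xi|<R/2$ and $|\xi|>2R$ contribute $O(R^\gamma)$, and so does the subtracted term on the remaining shell. On the support of $g$ in that shell, the $y$-component of $\xi$ has length at most $|y|/2$ if $C_1$ is large. The contribution of $k(x-\xi)$ there is therefore at most
\[
CR^{p+\nu m}\int_{\R^{n-m}}(|y|+|\tau|)^{1-n}d\tau\lesssim R^{\gamma+m-1}|y|^{1-m}.
\]
By Fubini's theorem and the same dyadic sums, the average of $|I|$ over $B_R$ is $O(R^\gamma)$. So the harmonic field $\nabla F-I$ has sublinear growth, and is a constant $b$. If $g=o(|x|^p)$, each bound improves from $O$ to $o$.
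\end{proof}

\begin{lem}\label{lem:fill}
Let $F\geq0$ be continuous, subharmonic and of polynomial growth on $\R^n$.
\begin{enumerate}
\item[\textnormal{(1)}] If $\gamma\geq0$ and $F\leq C_\theta\jx^\gamma$ on each $\Gamma_\theta$, then $F\lesssim\jx^\gamma$ on $\R^n$.
\item[\textnormal{(2)}] If $F\to0$ at infinity in each $\Gamma_\theta$, then $F\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K(R)=\sup_{B_R}F$, so that $K(R)\lesssim R^N$ for $R\geq1$ and some $N\geq\gamma$. The mean value inequality gives
\[
K(R)\leq CR^{-n}\int_{B_{2R}\cap\Gamma_\theta}F+C\theta^mK(2R),\qquad C=C(n).
\]
Choose $\theta$ with $C\theta^m\leq2^{-N-1}$ and iterate to obtain (1). In case (2), $F$ is bounded by (1), and letting $R\to\infty$ gives $\sup F\leq\frac12\sup F$.
\end{proof}

\subsection{Reduction to a One-dimensional Kernel}

\begin{prop}\label{prop:reduce}
The bound \eqref{eqn:asym} holds with $\mu=1$. After a rigid motion, $u$ depends only on $(y,t_1)$, and there is $\kappa_0\geq0$ such that $|Y_{t_1}|\leq\kappa_0$ on $\R^n$ and
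\begin{equation}\label{eqn:gradw}
|\nabla(w+\kappa_0t_1)|\lesssim|x|^{m/2}|y|^{1-m}\qquad\text{on }\cU=\{|y|>L_0\jx^{1/2}\},
\end{equation}
provided $L_0$ is large.
\end{prop}

\begin{proof}
Let $F=\chi_0\big(|y|/(L_0\jx^{\mu/2})\big)\,w$. By Lemma \ref{lem:branch}, it satisfies the bounds of Lemma \ref{lem:potential} with $\nu=\mu/2$ and $p=0$. Thus $\gamma=1-\frac m2(2-\mu)$.

Suppose $\mu>1$. Increasing $\mu$ slightly if necessary, we may assume $\gamma\neq0$. Put $\mu'=1+\max(\gamma,0)$. At infinity in each $\Gamma_\theta$ we have $\nabla w=O(|x|^{\mu'-1})$, hence $w=O(|x|^{\mu'})$. There we also have $Y_{t_i}=\partial_{t_i}w$ and $u-\frac12x\cdot Y=w-\frac12x\cdot\nabla w$. By Lemmas \ref{lem:basic}(1) and \ref{lem:fill}(1), the bounds $|Y_{t_i}|\lesssim\jx^{\mu'-1}$ and $|u-\frac12x\cdot Y|\lesssim\jx^{\mu'}$ hold everywhere. Writing $Y_y$ for the $y$-component of $Y$, we conclude that
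\[
|u-\tfrac12y\cdot Y_y|\lesssim\jx^{\mu'}\qquad\text{on }\R^n .
\]
Let $|x|$ be large, with $0<|y|<|t|$. Consider $\psi(\lambda)=\lambda^{-2}|u(\lambda y,t)|$ for $1\leq\lambda\leq\lambda_0=|t|/|y|$. This function is continuous, and wherever it is positive the last bound gives $|\psi'|\lesssim\lambda^{-3}|x|^{\mu'}$. Since $(\lambda_0y,t)\in\Gamma_{1/2}$, we get
\[
|u(x)|=\psi(\lambda_0)+O(|x|^{\mu'})=|V(y)|+O(|x|^{\mu'}).
\]
The points with $|y|\geq|t|$ already lie in $\Gamma_{1/2}$. So \eqref{eqn:asym} holds with exponent $\mu'$. Now $2-\mu'=\min\{1,\frac m2(2-\mu)\}$ and $m\geq3$, so finitely many repetitions bring us to $\mu=1$.

With $\mu=1$, Lemma \ref{lem:potential} gives $|\nabla w-b|\lesssim|x|^{m/2}|y|^{1-m}$ on $\cU$, after enlarging $L_0$. A translation in $y$ removes the $y$-component of $b$, and preserves \eqref{eqn:asym} with $\mu=1$. An orthogonal change of $t$ then gives $b=-\kappa_0e_{t_1}$, which is \eqref{eqn:gradw}. By Lemma \ref{lem:fill}(2), the functions $(|Y_{t_1}|-\kappa_0)_+$ and $|Y_{t_i}|$, $i\geq2$, vanish identically. Lemma \ref{lem:basic}(1) completes the proof.
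\end{proof}

If $\kappa_0=0$, then $u$ is a function of $y$ alone, and we are back in the case $m=n$. We may therefore assume that $n=m+1$ and $\kappa_0>0$.

\subsection{Cross-sections at Infinity}

For large $|\tau|$, define $u_\tau(y,t)=|\tau|^{-1}u(|\tau|^{1/2}y,\ \tau+|\tau|^{1/2}t)$.

\begin{prop}\label{prop:sections}
Suppose $u$ is not of the form $\pm p$ for a polynomial $p$. After an orthogonal change of coordinates, multiplication by a positive constant, and possibly a change in the sign of $V$, there is a model $v=v_h^P$ such that:
\begin{enumerate}
\item[\textnormal{(1)}] $V=V_h$ and $\kappa_0=\kappa$;
\item[\textnormal{(2)}] $Z\cap\{t<-T\}=\emptyset$ for some $T$;
\item[\textnormal{(3)}] $u_\tau$ and $v_\tau$ converge to the same $\Z_2$-harmonic function as $\tau\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The $u_\tau$ are locally uniformly bounded, and $|\partial_tu_\tau|\leq\kappa_0|\tau|^{-1/2}$. So they form a precompact family, and each limit as $\tau\to\pm\infty$ is a $\Z_2$-harmonic function of $y\in\R^m$.

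By \eqref{eqn:gradw}, $w+\kappa_0t=O(|x|^{1/2})$ on $\Gamma_{1/2}$. Integrating \eqref{eqn:gradw} inwards in $y$ gives
\[
|w+\kappa_0t|\lesssim|t|^{1/2}+|t|^{m/2}|y|^{2-m}\qquad\text{on }\cU\cap\{|y|\leq|t|\}.
\]
Thus a limit as $\tau\to\pm\infty$ has the branch $V\mp\kappa_0+O(|y|^{2-m})$ outside a ball. By Corollary \ref{cor:compact}, it is either the polynomial $V\mp\kappa_0$, taken up to sign, or the unique ellipsoidal model with this asymptote. By \eqref{eqn:asymE}, the second option requires $\pm V$ to have exactly one negative eigenvalue. At each end the set of limits is connected, since $\tau\mapsto u_\tau$ is continuous. As it has at most two elements, $u_\tau$ converges at each end.

The polynomial $V\mp\kappa_0$ and its gradient have no common zero, and $Z\cap\cU=\emptyset$. So $Z$ is bounded in the direction of any end with a polynomial limit. If both ends were of this kind, $Z$ would be compact. Since $V$ is degenerate, Corollary \ref{cor:compact} would then give $u=\pm p$.

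Hence one end has an ellipsoidal limit. Replacing $(V,t)$ by $(-V,-t)$, which also changes the chosen branch, we may assume it is the end $\tau\to+\infty$. Then $V$ has exactly one negative eigenvalue. As $m\geq3$, the form $-V$ has more than one, so the other end has a polynomial limit. This proves (2), and Proposition \ref{prop:match} gives (1).

By \eqref{eqn:asymP}, the same reasoning applies to $v$, with the same $V$ and $\kappa_0$. Its branching set is unbounded as $t\to+\infty$, so its limit at that end is the same ellipsoidal model.
\end{proof}

\section{Maximum Principle Part}\label{sec:max}

We keep the setting of Proposition \ref{prop:sections}. It remains to show that $u$ is a translate of $v$.

\subsection{The Difference from the Model}

The half-space $\{t<-T\}$ is simply connected, misses $Z$, and meets $\cU$ in a connected set. So the chosen branch of $u$ extends to $\cU\cup\{t<-T\}$. For large $L$ this set contains $\{\sigma\geq L\}$, because $Q(x,L)<0$ on its complement. Thus
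\[
z=u-v
\]
is a single-valued harmonic function on $\{\sigma\geq L\}$. It satisfies $|z|\lesssim\jx$ and $|\nabla z|\lesssim\jx^{1/2}$. On $\cU$ this is Lemma \ref{lem:branch}. Outside $\cU$ it follows from \eqref{eqn:asym} and Theorem \ref{thm:SW}, applied on balls of radius $\jx^{1/2}$.

Consider the nested shells
\[
S_1=\{L\leq\sigma\leq6L\},\qquad S_2=\{2L\leq\sigma\leq5L\},\qquad S_3=\{3L\leq\sigma\leq4L\}.
\]
At infinity in $S_1$ we have $t\asymp|x|$ and $|y|\asymp|x|^{1/2}$, so $|\nabla\sigma|\asymp|x|^{-1/2}$ by \eqref{eqn:sder}. Since $f(\sigma)=-\partial_tv$ is harmonic, we also have $|\Delta\sigma|\lesssim|x|^{-1}$. For a small fixed $c>0$ and large $|x|$, the ball of radius $c|x|^{1/2}$ about $x\in S_{j+1}$ lies in $S_j$. Proposition \ref{prop:sections}(3) gives
\begin{equation}\label{eqn:small}
z=o(|x|),\qquad\nabla z=o(|x|^{1/2})\qquad\text{on }S_1 .
\end{equation}
Let $F=\chi_0(\sigma/L-2)\,z$. Its Laplacian is supported in $S_3$, and
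\begin{equation}\label{eqn:source}
|\Delta F|\lesssim\jx^{-1}|z|+\jx^{-1/2}|\nabla z|.
\end{equation}
By \eqref{eqn:small} this is $o(1)$. Moreover, $\nabla z\to0$ in each $\Gamma_\theta$ by \eqref{eqn:asymP} and \eqref{eqn:gradw}. Lemma \ref{lem:potential}, with $\nu=1/2$ and $p=0$, therefore gives
\begin{equation}\label{eqn:first}
\nabla z=o(|x|^{1-m/2})\qquad\text{on each }\Gamma_\theta .
\end{equation}

\subsection{Two Subharmonic Functions}

The function $\kappa-|Y_t|$ is non-negative and superharmonic, and it equals $\kappa$ on the non-empty set $Z$. By \eqref{eqn:liouville}, $\kappa-|Y_t|\gtrsim\jx^{2-n}$. For each of the two values of $(u,Y)$ we can therefore define $s$ by
\[
f(s)=-Y_t,
\]
and $|s|$ grows at most polynomially. With $W$ as in case (P), put
\[
P_\pm=W(Mx\pm Y)\pm(u-x\cdot Y)-V,\qquad \Phi=P_++P_-,\qquad \Psi=\max(P_+,P_-).
\]
A change of branch exchanges $P_+$ and $P_-$. So $\Phi$ and $\Psi$ are single-valued continuous functions of polynomial growth, and $\Phi$ is the function of Proposition \ref{prop:Phi}.

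\begin{lem}\label{lem:squares}
The functions $\Phi$ and $\Psi$ are subharmonic. With $E_k=Y_k-\beta_k(s)y_k$, we have
\begin{equation}\label{eqn:P}
P_\pm=\frac12\sum_{k\leq m}r_k(\pm s)E_k^2\pm\big(u-\cV(x,s)\big)\qquad\text{where }s\neq0,
\end{equation}
and at every point
\begin{equation}\label{eqn:coercive}
2\Psi\geq\Phi\geq\sum_{k<m}\frac{E_k^2}{M_k}+|M_m|\Big(\frac{Y_m}{\beta_m(s)}-y_m\Big)^2\geq0 .
\end{equation}
\end{lem}

\begin{proof}
Proposition \ref{prop:Phi} shows that $\Phi$ is subharmonic. Outside $Z$, the function $u-x\cdot Y$ is harmonic on each branch. So $P_+$ and $P_-$ are subharmonic there by \eqref{eqn:chain}, and hence so is $\Psi$. On $Z$ we have $\Psi=\Phi/2$, while $\Psi\geq\Phi/2$ everywhere. Thus the sub-mean value inequality for $\Psi$ also holds at points of $Z$.

The $k$-th component of $Mx\pm Y$ is $q_k(\pm s)y_k\pm E_k$, and $x\cdot Y=\sum_k(\beta_ky_k^2+y_kE_k)-tf$. Substitution gives \eqref{eqn:P}. Adding the two identities, we find
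\[
\Phi=\sum_{k\leq m}\frac{M_k}{M_k^2-\beta_k(s)^2}\,E_k^2 .
\]
Now $|\beta_k|<M_k$ for $k<m$, while $M_m<0$ and $|\beta_m|>|M_m|$. This gives \eqref{eqn:coercive} for $s\neq0$. The lower bound is an inequality between continuous functions of $(x,Y)$, with $1/\beta_m(0)=0$, so it persists at $s=0$.
\end{proof}

\begin{lem}\label{lem:cone}
At infinity in each $\Gamma_\theta$,
\[
\Phi\lesssim|x|^{m/2}|\nabla z|^2,\qquad \Psi\lesssim|z|+|x|^{m/2}|\nabla z|^2 .
\]
\end{lem}

\begin{proof}
Here $\sigma^2\asymp|x|$ and $\kappa-f(\sigma)\sim\sigma^{2-m}/(m-2)$. Since $f(\sigma)-f(s)=\partial_tz$, the estimate \eqref{eqn:first} shows that $s/\sigma\to1$. Use $f$ as the variable between $s$ and $\sigma$. On this interval $|\zeta|\asymp1$, and by \eqref{eqn:sder}
\[
\frac{d\beta_k}{df}=\rho_k^{-2}=O(|x|^{-1}),\qquad \frac{\partial^2\cV}{\partial f^2}=-sJ|\zeta|^2=O(|x|^{m/2}).
\]
Also $\partial\cV/\partial f=0$ at $\sigma$. It follows that
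\[
E_k=\partial_kz+\big(\beta_k(\sigma)-\beta_k(s)\big)y_k=O(|\nabla z|),\qquad \cV(x,s)-v=O(|x|^{m/2}|\partial_tz|^2).
\]
Insert these bounds and $r_k(\pm s)=O(|x|^{m/2})$ into \eqref{eqn:P}.
\end{proof}

\subsection{Vanishing of $\Phi$}

\begin{prop}\label{prop:vanish}
We have $\Phi\equiv0$.
\end{prop}

\begin{proof}
By \eqref{eqn:first} and Lemma \ref{lem:cone}, $\Phi=o(|x|^{2-m/2})$ on each $\Gamma_\theta$. For $m\geq4$ the claim follows from Lemma \ref{lem:fill}(2).

Let $m=3$. Integrating \eqref{eqn:first} gives $z=O(|x|^{1/2})$ on each $\Gamma_\theta$. By Lemmas \ref{lem:cone} and \ref{lem:fill}(1),
\begin{equation}\label{eqn:Psi}
0\leq\Phi\leq2\Psi\lesssim\jx^{1/2}\qquad\text{on }\R^n .
\end{equation}
We use this to improve \eqref{eqn:small}. In the first two steps, $|x|$ is large.

\emph{Step 1: a differential inequality on $S_1$.} Since $Y_k=\beta_k(\sigma)y_k+\partial_kz$, we have
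\begin{align*}
\big(\beta_k(\sigma)-\beta_k(s)\big)y_k&=E_k-\partial_kz\qquad(k<m),\\
\Big(\frac1{\beta_m(s)}-\frac1{\beta_m(\sigma)}\Big)\beta_m(\sigma)y_m&=\Big(\frac{Y_m}{\beta_m(s)}-y_m\Big)-\frac{\partial_mz}{\beta_m(s)}.
\end{align*}
The functions $\beta_1,\dots,\beta_{m-1}$ and $1/\beta_m$ are smooth and bounded on $\R$, with nowhere vanishing derivatives. As $\sigma\in[L,6L]$, the values of each of them at $s$ and at $\sigma$ differ by at least a constant times $\min(1,|s-\sigma|)$. So \eqref{eqn:coercive} gives
\[
|y|\min(1,|s-\sigma|)\lesssim\Phi^{1/2}+|\nabla z|.
\]
The right side is $o(|x|^{1/2})$ by \eqref{eqn:small} and \eqref{eqn:Psi}, and $|y|\asymp|x|^{1/2}$. Hence $s-\sigma\to0$, and $|x||s-\sigma|^2\lesssim\Phi+|\nabla z|^2$.

In particular, $s$ stays in a compact subset of $(0,\infty)$. There the $r_k(\pm s)$ are bounded and $\sum_kE_k^2\lesssim\Phi$, so \eqref{eqn:P} gives $|u-\cV(x,s)|\lesssim\Psi$. Moreover, $\partial_s\cV$ vanishes at $\sigma$ and $\partial_s^2\cV=O(|x|)$, so $|\cV(x,s)-v|\lesssim|x||s-\sigma|^2$. Altogether, for some constant $C_2$,
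\begin{equation}\label{eqn:HJ}
|z|\leq C_2|x|^{1/2}+C_2|\nabla z|^2\qquad\text{on }S_1 .
\end{equation}

\emph{Step 2: removing the gradient term.} Let $x_0\in S_2$, with $z(x_0)\neq0$. Maximise
\[
|z(x)|-\frac{|x-x_0|^2}{4C_2}
\]
over the closed ball of radius $c|x_0|^{1/2}$ about $x_0$. By \eqref{eqn:small} this function is negative on the boundary, so the maximum is attained at an interior point $x_1$ with $z(x_1)\neq0$. At that point $|\nabla z|=|x_1-x_0|/(2C_2)$, and \eqref{eqn:HJ} gives
\[
|z(x_0)|\leq|z(x_1)|-\frac{|x_1-x_0|^2}{4C_2}\leq C_2|x_1|^{1/2}.
\]
Thus $z=O(|x|^{1/2})$ on $S_2$. Interior estimates give $\nabla z=O(1)$ on $S_3$.

\emph{Step 3: improved decay.} By \eqref{eqn:source}, we now have $|\Delta F|\lesssim\jx^{-1/2}$. Lemma \ref{lem:potential} applies with $\nu=1/2$, $p=-1/2$ and $\gamma=-1$, and yields $\nabla z=O(|x|^{-1})$ on each $\Gamma_\theta$. Then $\Phi=O(|x|^{-1/2})$ on each $\Gamma_\theta$ by Lemma \ref{lem:cone}, and $\Phi\equiv0$ by Lemma \ref{lem:fill}(2).
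\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Section \ref{sec:prep} reduced the theorem to the present setting. Take a ball far out in $\Gamma_{1/2}$, so that $s>0$ on it. By Propositions \ref{prop:vanish} and \ref{prop:Phi}, $\nabla W(Mx+Y)=\lambda x+\xi_0$ on this ball. By \eqref{eqn:coercive}, all the $E_k$ vanish. So for $k\leq m$, the $k$-th component of $\nabla W(Mx+Y)$ is $r_k(s)q_k(s)y_k=y_k$. Hence $\lambda=1$ and $\xi_0=(0,t_0)$ for some $t_0$. Lemma \ref{lem:legendre} now gives $Y=\nabla v(y,t+t_0)$ on the ball. By Lemma \ref{lem:basic}(3) and Remark \ref{rmk:primitive}, $u=\pm v(y,t+t_0)$ everywhere.
\end{proof}

\section{A New Solution when $\operatorname{rank}V=2$}\label{sec:two}

We use coordinates $(x_1,x_2,t)$ on $\R^3$, and call $\{x_1=x_2=0\}$ the axis. Let $V=x_1^2-x_2^2$ and $\iota(x_1,x_2,t)=(x_2,x_1,-t)$.

Call $g\in W^{1,2}(B_R)$ \emph{admissible} if it is even in $x_1$ and in $x_2$, with $g\geq0$ on $\{x_2=0\}$ and $g\leq0$ on $\{x_1=0\}$. A \emph{minimiser} is an admissible function of least Dirichlet energy for its boundary values. The constraints are convex, so a minimiser is determined by its boundary values.

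\begin{lem}\label{lem:tree}
A minimiser $g$ is locally Lipschitz and vanishes on the axis. Moreover, $\pm g$ is a $\Z_2$-harmonic function, and $|g-V|$ is subharmonic.
\end{lem}

\begin{proof}
Let $\mathcal T\subset\R^2$ be the union of the coordinate axes, regarded as a metric tree. We use the following results of Gromov and Schoen \cite{GS}. Energy minimising maps into $\mathcal T$ with given boundary values exist, are unique, and are locally Lipschitz. The order of such a map $U$ is upper semi-continuous, and at each point it is either $1$ or at least $1+\epsilon$, for a fixed $\epsilon\in(0,1)$. Near a point of order $1$, $U$ is a harmonic function with non-zero gradient into a geodesic. At the other points $x_0$, we have $d(U(x),U(x_0))\lesssim|x-x_0|^{1+\epsilon}$, locally uniformly.

The map $U=(\sgn(x_1)g_+,\ \sgn(x_2)g_-)$ has values in $\mathcal T$ and the same energy as $g$. Let $U'$ be the minimising map with the same boundary values. By uniqueness it is equivariant under the two reflections. So $|U_1'|-|U_2'|$ is an admissible competitor for $g$, with the same energy as $U'$. Hence $U$ is minimising. In particular $g$ is locally Lipschitz, and the two constraints force it to vanish on the axis.

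Let $Z$ be the closed set of zeros of $U$ of order greater than $1$. Near any other point, $|g|=|u|$ for a harmonic function $u$ with $(u,\nabla u)\neq0$, which is unique up to sign. With $d=\operatorname{dist}(\cdot,Z)$, we have $|u|\lesssim d^{1+\epsilon}$ locally. Interior estimates give $|\nabla u|\lesssim d^\epsilon$ and $|D^2u|\lesssim d^{\epsilon-1}$. So $\pm(u,\nabla u)$, extended by zero on $Z$, is locally H\"older.

Near a point where $g>V$, the constraint $g\geq0$ on $\{x_2=0\}$ is inactive, so $g$ is subharmonic there. Likewise $g$ is superharmonic where $g<V$. Thus $|g-V|$ is subharmonic.
\end{proof}

We shall use the following linearisation. Let $g_j$ be minimisers on $B_1$, and suppose that $(g_j-V)/\varepsilon_j$ is locally uniformly bounded, with $\varepsilon_j\to0$. On a compact set disjoint from the axis, both constraints are eventually inactive. So a subsequence converges locally uniformly off the axis to a harmonic function. The limit is locally bounded, and so extends harmonically to $B_1$.

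For a minimiser $g$, let $A(r)$ be the root mean square of $g-V$ on $\partial B_r$. By Lemma \ref{lem:tree}, $A$ is non-decreasing, and $A(r)$ controls $|g-V|$ on compact subsets of $B_r$. The next lemma is a standard three spheres argument.

\begin{lem}\label{lem:three}
There is $\varepsilon_0>0$ with the following property. If $0<A(r)\leq\varepsilon_0r^2$ and $A(r/2)\geq2^{-3/2}A(r)$, then $A(r/4)\geq2^{-3/2}A(r/2)$.
\end{lem}

\begin{proof}
Rescale to $r=1$. If the claim fails, the linearisation with $\varepsilon_j=A_j(1)$ produces a harmonic function on $B_1$. Let $N(r)$ be $r^{-3}$ times its mean square on $\partial B_r$. Then $N(1^-)\leq1\leq N(1/2)$ and $N(1/4)\leq N(1/2)$. But $N(r)=\sum_{l\geq0}c_lr^{2l-3}$ with $c_l\geq0$ not all zero, so $N$ is strictly convex in $\log r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Let $\psi(t)\not\equiv0$ be smooth and odd on $[-1,1]$, zero near $\pm1$, with $t\psi\geq0$. Regard it as a function on $\partial B_1$. Extend it to a smooth function $\tilde\psi$ on $\overline B_1$ which is even in $x_1,x_2$ and vanishes near the axis. For small $\lambda>0$ the function $V+\lambda\tilde\psi$ is admissible. Let $g_\lambda$ be the minimiser with the same boundary values. By uniqueness, $g_\lambda\circ\iota=-g_\lambda$.

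Since $V$ is harmonic, minimality gives $\|\nabla(g_\lambda-V)\|_{L^2}\leq\lambda\|\nabla\tilde\psi\|_{L^2}$. So $(g_\lambda-V)/\lambda$ is bounded in $W^{1,2}$, and locally bounded by Lemma \ref{lem:tree}. By the linearisation, it converges as $\lambda\to0$ to the harmonic extension of $\psi$. This extension vanishes to exactly first order at $0$. Hence there is $r_0<1$ such that the hypotheses of Lemma \ref{lem:three} hold at $r_0$ for all small $\lambda$.

Let $r_i=2^{-i}r_0$. As long as $A(r_i)\leq\varepsilon_0r_i^2$, the lemma propagates the inequality $A(r_{i+1})\geq2^{-3/2}A(r_i)$. At each such step, $A(r_i)/r_i^2$ is multiplied by a factor between $\sqrt2$ and $4$. Let $I$ be the first index at which this ratio exceeds $\varepsilon_0$. Then $I\to\infty$ as $\lambda\to0$. The rescaled minimiser $r_I^{-2}g_\lambda(r_Ix)$ satisfies
\[
\varepsilon_0<A(1)\leq4\varepsilon_0,\qquad A(2^j)\leq2^{3j/2}A(1)\quad(0\leq j\leq I).
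\]
By Lemma \ref{lem:tree} and Theorem \ref{thm:SW}, a subsequence of these functions converges locally uniformly to a function $g$ on $\R^3$, and $u=\pm g$ is $\Z_2$-harmonic. We have $|g-V|\lesssim\jx^{3/2}$ and $g\neq V$. Also $g$ vanishes on the axis, is harmonic where $x_1x_2\neq0$, and has the symmetries of $g_\lambda$.

Suppose that the branching set $\Sigma$ of $u$ lies in a plane. Its affine span is invariant under $\iota$ and the two reflections. So $\Sigma$ lies either in $\{t=0\}$ or in the axis. In the first case, $\Sigma$ is compact by Lemma \ref{lem:branch}. In the second, that lemma shows that the monodromy around the axis is trivial. Then $Y$ has a branch off the axis, which extends harmonically across it, so $\Sigma$ is empty.

In both cases Corollary \ref{cor:compact} applies. Since $V$ is degenerate, we get $|g|=|V+\ell|$ for an affine function $\ell$. Evenness in $x_1,x_2$ and vanishing on the axis force $\ell=0$. Then $g=\pm V$ on each component of $\{x_1x_2\neq0\}$, and the growth bound gives $g=V$. This is a contradiction.
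\end{proof}

Two questions are left open.
\begin{itemize}
\item What is the complete list of solutions when $V$ has rank two? We have not determined the branching set in Theorem \ref{thm:ranktwo}. Its symmetry suggests a singular point modelled on the tetrahedral cone of \cite{TW}.
\item Can the power rate in \eqref{eqn:asym} be weakened to $o(|x|^2)$ when $V$ is degenerate? The iteration in Proposition \ref{prop:reduce} needs such a rate in order to start.
\end{itemize}

\end{document}
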